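\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cl}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\pb}[1]{\textup{\textsc{#1}}}
\newcommand{\TFNP}{\cl{TFNP}}
\newcommand{\TF}{\cl{TF}}
\newcommand{\NP}{\cl{NP}}
\newcommand{\FP}{\cl{FP}}
\newcommand{\PLS}{\cl{PLS}}
\newcommand{\PPP}{\cl{PPP}}
\newcommand{\PPA}{\cl{PPA}}
\newcommand{\PPAD}{\cl{PPAD}}
\newcommand{\PPADS}{\cl{PPADS}}
\newcommand{\SOPL}{\cl{SOPL}}
\newcommand{\EOPL}{\cl{EOPL}}
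\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Line}{\mathrm{Line}}
\newcommand{\Last}{\mathrm{Last}}
\newcommand{\bits}{\{0,1\}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\title{Separations at Every Level above TFNP\\ from a Lossless Switching Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
All black-box relationships among the main subclasses of $\TFNP$ are known. Higher in the total function polynomial hierarchy, separations have been proved one at a time, and a $\TF\Sigma_2$ problem that does not reduce to Strong Avoid was found only recently. We prove that the entire picture of $\TFNP$ repeats at every level. Let $\CC$ be any of $\PLS$, $\PPP$, $\PPAD$, $\PPADS$, $\PPA_p$, $\SOPL$ and $\EOPL$, and let $\DD$ be the class defined by an arbitrary $\TFNP$ problem. Then in the black-box setting, for every $k$, we have $\CC^{\Sigma_k}\subseteq\DD^{\Sigma_k}$ if and only if $\CC\subseteq\DD$, and allowing randomized reductions does not change the answer. In particular, every level contains infinitely many pairwise incomparable classes based on standard existence principles, and $\TF\Sigma_2$ contains problems that are hard for randomized algorithms with adaptive access to both $\NP$ and Strong Avoid.

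The main tool is a switching lemma for a $\cl{P}^{\NP}$ gadget in which the restriction leaves \emph{every} copy of the gadget undetermined. It removes a $\Sigma_k$ oracle from a reduction between arbitrary search problems, at the price of making the reduction randomized. A second argument then removes the randomness. We also show that Range Avoidance for circuits with $\Sigma_k$ gates is not in black-box $\FP^{\Sigma_{k+1}}$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Kleinberg, Korten, Mitropolsky and Papadimitriou \cite{KKMP21} extended $\TFNP$ to a hierarchy of total search problems, whose level $\TF\Sigma_{k+1}$ asks for solutions that can be verified in $\Pi_k$. The second level has become central to the study of explicit constructions, and algorithms for its problems have given near-maximum circuit lower bounds \cite{CHR24,Li24,KP24}. Its structure is much less well understood than that of $\TFNP$. In $\TFNP$, different existence principles give different classes, and all black-box relationships among the main ones are known \cite{BCE98,Mor01,BM04,GHJ22b}. In $\TF\Sigma_2$, the natural problems studied in \cite{KKMP21} turned out to reduce to a single one.

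\paragraph{Strong Avoid.} Given a circuit computing $C:[m]\to[m+1]$, find a point outside the range of $C$.

\medskip\noindent
Kleinberg et al.\ asked whether this is true of every natural problem. Fleming, G\'al, Imrek and Marciot \cite{FGIM26} showed that it is not: the Linear Ordering Principle (\pb{LOP}), which asks for the minimum of a linear order, has no black-box many-one reduction to Strong Avoid. However, a randomized algorithm with an $\NP$ oracle solves \pb{LOP}, by repeatedly sampling a smaller element. So their theorem leaves a broader question open. Do the existence principles that are independent in $\TFNP$ remain independent above it, where reductions are much more powerful?

Every subclass $\CC$ of $\TFNP$ has a counterpart $\CC^{\Sigma_k}\subseteq\TF\Sigma_{k+1}$, in which the reduction to the complete problem, and the circuit describing the instance, may use a $\Sigma_k$ oracle. For example, $\PLS^{\NP}$ is local search with a SAT oracle, and Strong Avoid lies in $\PPADS^{\NP}$. Our main theorem answers the question for all the classical principles and at all levels. Every class in this paper is a black-box class, and we omit the usual superscript $dt$.

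\begin{theorem}\label{thm:main}
Let $\CC$ be one of $\PLS$, $\PPP$, $\PPAD$, $\PPADS$, $\SOPL$, $\EOPL$, or $\PPA_p$ for a prime $p$. Let $\DD$ be the class of problems reducible to an arbitrary problem $R\in\TFNP$. For every $k\ge1$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\CC\subseteq\DD$;
\item[(ii)] $\CC^{\Sigma_k}\subseteq\DD^{\Sigma_k}$;
\item[(iii)] every problem in $\CC^{\Sigma_k}$ has an efficient randomized reduction to $R$ with a $\Sigma_k$ oracle.
\end{enumerate}
\end{theorem}

Thus every known separation of one of these classes from another $\TFNP$ class, and every future one, holds at all levels of the hierarchy. We record two consequences.

\begin{corollary}\label{cor:zoo}
For every $k$, the only inclusions among the classes of Figure~\ref{fig:zoo} are those implied by its arrows. The classes $\PLS^{\Sigma_k}$, $\PPADS^{\Sigma_k}$ and $\PPA_p^{\Sigma_k}$, with $p$ ranging over the primes, are pairwise incomparable.
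\end{corollary}

\begin{corollary}\label{cor:avoid}
Each of the subclasses $\PLS^{\NP}$, $\PPP^{\NP}$ and $\PPA_p^{\NP}$ of $\TF\Sigma_2$ contains a problem that has no efficient randomized algorithm with adaptive access to both $\NP$ and Strong Avoid.
\end{corollary}

\begin{figure}[h]
\centering
\begin{tikzpicture}[every node/.style={draw=black!40,rounded corners,inner sep=4pt},yscale=0.95]
\node (FP) at (0,0) {$\FP^{\Sigma_k}$};
\node (EOPL) at (0,1.1) {$\EOPL^{\Sigma_k}$};
\node (SOPL) at (-1.8,2.2) {$\SOPL^{\Sigma_k}$};
\node (PPAD) at (1.8,2.2) {$\PPAD^{\Sigma_k}$};
\node (PPADS) at (0,3.3) {$\PPADS^{\Sigma_k}$};
\node (PLS) at (-3.2,4.4) {$\PLS^{\Sigma_k}$};
\node (PPP) at (0,4.4) {$\PPP^{\Sigma_k}$};
\node (PPA) at (3.2,4.4) {$\PPA^{\Sigma_k}$};
\foreach \a/\b in {FP/EOPL,EOPL/SOPL,EOPL/PPAD,SOPL/PLS,SOPL/PPADS,PPAD/PPADS,PPAD/PPA,PPADS/PPP}
  \draw[->,thick,black!60] (\a) -- (\b);
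\end{tikzpicture}
\caption{Subclasses of $\TF\Sigma_{k+1}$. An arrow denotes inclusion. We prove that there are no further inclusions, even under randomized reductions. Here $\PPA=\PPA_2$.}
\label{fig:zoo}
\end{figure}

Theorem~\ref{thm:main} rests on a lifting theorem that makes no assumption about the problems involved. In Section~\ref{sec:lift} we define a map $G_k$ that can be evaluated with a $\Sigma_k$ oracle. The problem $S\circ G_k$ asks, on input $x$, for a solution of $S$ on $G_k(x)$.

\begin{theorem}\label{thm:lift}
For all search problems $S,R$ and every $k$, the problem $S$ has an efficient randomized reduction to $R$ if and only if $S\circ G_k$ has an efficient randomized reduction to $R$ with a $\Sigma_k$ oracle.
\end{theorem}

One can view this as a resource-bounded relative of Friedberg's jump inversion theorem \cite{Fri57}. An arbitrary input can be hidden so that a $\Sigma_k$ oracle recovers it and gives no other help.

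Our last result concerns the weak problem \pb{Avoid}, in which $C:[m]\to[2m]$. A random guess solves it with probability at least $1/2$, so Theorem~\ref{thm:lift} says nothing useful about it. Wilson's oracle \cite{Wil85} shows that it is not in black-box $\FP^{\NP}$. We prove the same at every level.

\begin{theorem}\label{thm:wilson}
For every $k\ge1$, $\pb{Avoid}\circ G_k\notin\FP^{\Sigma_{k+1}}$. Likewise, promise-$\cl{BPP}^{\Sigma_k}$ is not contained in $\cl{P}^{\Sigma_{k+1}}$.
\end{theorem}

\subsection{Technical Highlights}

The natural way to lift a separation is to replace each input bit by a gadget that takes an $\NP$ oracle to evaluate. One then applies a restriction that turns the $\NP$ queries of a reduction into shallow decision trees.

\subsubsection*{A Lossless Switching Lemma}
The restrictions of \cite{Yao85,Has86} fix almost all of the gadgets. They therefore apply only to problems that stay hard after most of their input has been fixed at random. Our restriction fixes no gadget. The gadget outputs the parity of the last nonzero row of a matrix, a variant of Beigel's \pb{Odd-Max-Bit} \cite{Bei94}. The restriction puts a single $1$ in each of a random even number of initial rows, and leaves one variable free in the next row.

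We show that each failed attempt to evaluate a restricted DNF predicts either the number of filled rows of a gadget or the random column in one of its rows. Long sequences of such predictions are unlikely. The resulting tree is shallow with high probability on each fixed input, though not necessarily on all inputs at once. This is why Theorem~\ref{thm:lift} concerns randomized reductions.

\subsubsection*{Removing Randomness with Decoys}
To finish, we show that randomness does not help reductions from our classes. We store each input bit at the end of a long random line, which keeps the problem in its class. For each choice of its coins, the reduction errs on a set described by a narrow DNF. If some choice of lines avoids this DNF for all values of the bits, we obtain a deterministic reduction. Otherwise we add many decoy lines carrying random bits. A narrow term cannot trace a line back to its source, so it accepts the decoys as well. A second moment argument then shows that the reduction almost always errs.

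\subsection{Related Works}
Besides \cite{FGIM26}, the closest separation in $\TF\Sigma_2$ is that of Korten and Pitassi \cite{KP24}, who showed that Strong Avoid does not reduce to \pb{LOP}. Fleming, Imrek and Marciot \cite{FIM25} characterized reductions at all levels by proof systems. In bounded arithmetic, Buss and Kraj\'\i\v{c}ek \cite{BK94} and Chiari and Kraj\'\i\v{c}ek \cite{CK99} lifted particular independence results to higher levels with Sipser functions and random restrictions. We know of no earlier lifting theorem for arbitrary search problems. The counting in our switching lemma is in the style of Razborov's proof \cite{Raz95} of H\aa stad's lemma.

Kiselev \cite{Kis26} proved that randomness does not help reductions from $\PPP$, $\PPA$ or $\PPAD$ to any $\TFNP$ problem. Theorem~\ref{thm:derand} recovers this by a different argument and adds $\PLS$, $\PPADS$, $\SOPL$, $\EOPL$ and $\PPA_p$. The plan of restricting away an error DNF comes from his work and from Pudl\'ak and Thapen \cite{PT19}, and our second moment step resembles the spreadness arguments of \cite{ALWZ21}. Two randomized separations from $\PLS$ in the random oracle model appear in \cite{FGG26}. Ghentiyala and Li \cite{GL25} study $\TFNP$ problems whose instances are computed with $\TFNP$ oracles, and our line construction is of this kind.

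\section{Preliminaries on the Black-Box Hierarchy}

A \emph{search problem} is a sequence of total relations $R_n\subseteq\bits^n\times\mathcal{O}_n$ with $\log|\mathcal{O}_n|\le\polylog(n)$. The sequence may skip input lengths, and we usually drop the subscript. Symbols from larger alphabets are written in binary. The level $k$ is always a constant.

\begin{definition}
A \emph{$\Sigma_0$-tree of cost $d$} is a decision tree of depth at most $d$. For $k\ge1$, a \emph{$\Sigma_k$-query of cost $d$} is an OR of at most $2^d$ Boolean-valued $\Sigma_{k-1}$-trees of cost $d$. A \emph{$\Sigma_k$-tree of cost $d$} is a tree of depth at most $d$ whose nodes branch on $\Sigma_k$-queries of cost $d$.
\end{definition}

The class $\FP^{\Sigma_k}$ consists of the problems solved by $\Sigma_k$-trees of cost $\polylog(n)$, and we write $\NP$ for $\Sigma_1$. A $\Sigma_1$-query of cost $d$ is a DNF of width $d$. Trees and queries of one level can be regarded as belonging to any higher level. Substituting $\Sigma_k$-trees for the variables of a $\Sigma_j$-tree gives a $\Sigma_{j+k}$-tree, and the costs multiply.

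A problem is in $\TFNP$ if, for each $o$, a decision tree $V_o$ of depth $\polylog(n)$, its \emph{verifier}, decides whether $o$ is a solution. For $k\ge1$, a problem is in $\TF\Sigma_{k+1}$ if ``$o$ is not a solution'' is a $\Sigma_k$-query of cost $\polylog(n)$.

\begin{fact}\label{fact:cert}
Let $k\ge1$ and let $h$ be a Boolean-valued $\Sigma_k$-tree of cost $d$. Then $h=\bigvee_c\Phi_c$, where $c$ ranges over strings of length $\poly(d)$ and each $\neg\Phi_c$ is a $\Sigma_k$-query of cost $\poly(d)$. When $h=1$, a $\Sigma_k$-tree of cost $\poly(d)$ finds a $c$ with $\Phi_c=1$.
\end{fact}
\begin{proof}
Let $c$ specify an accepting path and one disjunct of each query answered yes on it. The condition $\Phi_c$ says that these disjuncts are true and that the other queries on the path are false. True disjuncts can be found by binary search.
\end{proof}

So if the solutions of a problem are verified by $\Sigma_k$-trees, then appending $c$ to each solution gives a problem in $\TF\Sigma_{k+1}$. The two problems are equivalent under the reductions defined next, and we identify them.

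\begin{definition}
Consider a pair $(f,g)$ consisting of $\Sigma_k$-trees $f_1,\dots,f_m$ and $g_o$, $o\in\mathcal{O}_m$, on the inputs of $Q_n$. It is \emph{correct at $x$}, as a reduction to $R_m$, if
\[
R_m(f(x),o)\Longrightarrow Q_n(x,g_o(x))\qquad\text{for all }o\in\mathcal{O}_m .
\]
A \emph{$\Sigma_k$-reduction} is a pair that is correct at every $x$. A \emph{randomized $\Sigma_k$-reduction} is a distribution over pairs, with a common $m$, such that for every $x$ the pair is correct at $x$ with probability at least $\varepsilon$. A reduction is \emph{efficient} if the costs of its trees, $\log m$ and $1/\varepsilon$ are all at most $\polylog(n)$.
\end{definition}

For $k=0$ we omit the prefix. These are the formulations of \cite{FGIM26} and the public-coin reductions of \cite{Kis26}. If $R$ is complete for $\CC\subseteq\TFNP$, then $\CC^{\Sigma_k}$ is the class of $\TF\Sigma_{k+1}$ problems with an efficient $\Sigma_k$-reduction to $R$. Composing a $\Sigma_k$-reduction with an ordinary reduction, on either side, gives a $\Sigma_k$-reduction. Hence $\CC^{\Sigma_k}$ does not depend on the choice of $R$ and is closed under ordinary reductions.

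\section{Lifting Randomized Reductions}\label{sec:lift}

This section proves the following simulation theorem.

\begin{theorem}\label{thm:sim}
For every $k$ and $n$ there are $N=\poly(n)$, a map $G_k:\bits^N\to\bits^n$, and a distribution over maps $\rho:\bits^n\to\bits^N$ with the following properties.
\begin{enumerate}
\item Each output bit of $G_k$ is computed by a $\Sigma_k$-tree of cost $\polylog(n)$.
\item $G_k(\rho(z))=z$ for all $\rho$ and $z$.
\item For every $\Sigma_k$-tree $h$ of cost $d$ on $\bits^N$ and every $t\ge1$, there are decision trees $h_\rho$ of depth $\poly(d,t)$ such that $h_\rho(z)\in\{h(\rho(z)),\bot\}$ for all $\rho$ and $z$, and
\[
\Pr_\rho[h_\rho(z)=\bot]\le2^{-t}\qquad\text{for every }z\in\bits^n .
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Composing a randomized reduction from $S$ to $R$ with $G_k$ gives a randomized $\Sigma_k$-reduction from $S\circ G_k$ to $R$.

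Conversely, take an efficient randomized $\Sigma_k$-reduction from $S\circ G_k$ to $R_m$ with success probability $\varepsilon$. Choose $t=\polylog(n)$ such that $(m+|\mathcal{O}_m|)2^{-t}\le\varepsilon/2$. Sample $(f,g)$ and $\rho$ independently. Replace every tree $h$ among the $f_i$ and $g_o$ by $h_\rho$, reading $\bot$ as a default value. Fix $z$. With probability at least $\varepsilon/2$, the pair $(f,g)$ is correct at $\rho(z)$ and none of the new trees outputs $\bot$ on $z$. In that case the new pair is correct at $z$, because $G_k(\rho(z))=z$.
\end{proof}

Theorem~\ref{thm:sim} also gives a short proof that the black-box polynomial hierarchy is infinite \cite{Yao85,Has86}. The negation of $\mathrm{AND}_n\circ G_k$ is a $\Sigma_{k+1}$-query of cost $\polylog(n)$. Suppose that the function itself were one, with disjuncts $h$. Then for some $\rho$ one of the trees $h_\rho$ would accept $1^n$ without reading all of it. It would therefore accept another input, which is impossible by items 2 and 3.

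\subsection{The Switching Lemma}

Let $L=4n$ and $M=32n^3$. A \emph{block} is a Boolean matrix with $2L-1$ rows and $M$ columns. The function $\Last$ maps a block to the index of its last nonzero row modulo $2$, and maps the zero block to $0$. By binary search, $\Last$ has a $\Sigma_1$-tree of cost $O(\log n)$. We use $n$ blocks, with variables $x_{i,r,a}$ for block $i$, row $r$ and column $a$.

\begin{definition}\label{def:rho}
A random restriction $\rho$ is specified by the following independent uniform \emph{coordinates}: a \emph{height} $p_i\in\{0,2,\dots,2L-2\}$ for each block $i$, and an \emph{address} $a_{i,r}\in[M]$ for each row $r$ of each block $i$. The string $\rho(z)$ has
\[
x_{i,r,a_{i,r}}=\begin{cases}1&\text{if }r\le p_i,\\ z_i&\text{if }r=p_i+1,\end{cases}
\]
and all other variables equal to $0$. The variable set to $z_i$ is the \emph{free variable} of block $i$.
\end{definition}

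Since $p_i$ is even, $\Last$ takes the value $z_i$ on block $i$ of $\rho(z)$.

\begin{lemma}[Lossless switching lemma]\label{lem:switch}
Let $D$ be a DNF of width $d$ on the $n$ blocks. For every $\rho$ there is a decision tree $T_\rho$ computing $z\mapsto D(\rho(z))$, such that for every $z\in\bits^n$ and every integer $s\ge1$,
\[
\Pr_\rho[\,T_\rho\text{ makes more than }sd\text{ queries on }z\,]\le2^{-s}.
\]
\end{lemma}

\begin{proof}
Order the terms of $D$, and assume that no term contains both a variable and its negation. The tree will never repeat a query, so the bound is trivial for $d\ge n$. We assume $d<n$.

\paragraph{The tree.} The tree works in rounds. Let $K$ be the set of blocks $i$ for which $z_i$ was queried before the current round. For $0\le\ell\le n$, define $z^\ell$ by setting $z_i^\ell=z_i$ for $i\in K$, and for $i\notin K$ setting $z_i^\ell=1$ exactly when $i\le\ell$. A term is an \emph{$\ell$-candidate} if $\rho(z^\ell)$ satisfies all of its positive literals, and also those of its negative literals that lie in blocks of $K$. A round proceeds as follows.
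\begin{enumerate}
\item If there is no $\ell$-candidate for any $\ell$, output $0$.
\item Otherwise take the least $\ell$ that has a candidate, and \emph{select} the first $\ell$-candidate $\tau$. Query $z_i$ for each block $i\notin K$ that $\tau$ mentions.
\item If $\tau$ is true on $\rho(z)$, output $1$. Otherwise the round \emph{fails} and the next round begins.
\end{enumerate}
A term that is true on $\rho(z)$ is an $n$-candidate, so the output is correct. A candidate that mentions only blocks of $K$ is true, so each failed round enlarges $K$ and the procedure ends. Each round makes at most $d$ queries. It remains to show that, for fixed $z$, the first $s$ rounds all fail with probability at most $2^{-s}$.

\paragraph{Assigning blame.} We blame each failed round on one coordinate of $\rho$.
\begin{itemize}
\item Suppose that $\ell\ge1$. Since $\tau$ is not an $(\ell-1)$-candidate, $\ell\notin K$ and $\tau$ contains the free variable of block $\ell$ positively. We blame the height $p_\ell$.
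\item Suppose that $\ell=0$. Since $\rho(z^0)\le\rho(z)$, all positive literals of $\tau$ are true on $\rho(z)$. So $\tau$ contains a literal $\neg x_{i,r,a_{i,r}}$ with $i\notin K$. We take the first such literal and blame the address $a_{i,r}$. Note that $\tau$ has no positive literal in row $r$ of block $i$, because $x_{i,r,a_{i,r}}$ is the only variable of that row which can equal $1$.
\end{itemize}
In both cases the blamed coordinate belongs to a block that $\tau$ mentions and that is not in $K$. Consequently, the block blamed in a round is not mentioned by any term selected in an earlier round.

\begin{claim}\label{cl:decode}
Suppose that the first $s$ rounds fail for both $\rho$ and $\rho'$, with the same sequence $\sigma_1,\dots,\sigma_s$ of blamed coordinates. Suppose also that $\rho$ and $\rho'$ agree on all coordinates outside $\{\sigma_j,\dots,\sigma_s\}$. Then they select the same terms in the first $j$ rounds. If $\sigma_j$ is a height, they also agree on $\sigma_j$.
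\end{claim}

\begin{proof}
By induction on $j$, the first $j-1$ rounds select the same terms, so the two runs have the same set $K$ in round $j$. Let $\tau$ and $\tau'$ be the terms selected in round $j$. Neither mentions the block of any of $\sigma_{j+1},\dots,\sigma_s$. So on the blocks that they do mention, $\rho$ and $\rho'$ differ at most in $\sigma_j$, whose block is not in $K$.

Suppose that $\sigma_j$ is the height of block $\ell$. Then $\ell$ is the least index with a candidate in both runs. Assume that $p_\ell<p'_\ell$. The positive literals of $\tau$ in block $\ell$ lie in rows up to $p_\ell+1\le p'_\ell$, at addresses common to $\rho$ and $\rho'$. So $\rho'$ fixes them to $1$. The strings $z^\ell$ and $z^{\ell-1}$ differ only in position $\ell$, so $\tau$ is an $(\ell-1)$-candidate for $\rho'$, a contradiction. By symmetry $p_\ell=p'_\ell$. Hence $\tau$ and $\tau'$ are both $\ell$-candidates in both runs.

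Suppose that $\sigma_j$ is an address. Then $\ell=0$ in both runs. Neither term has a positive literal in the row of $\sigma_j$, and negative literals in that row are ignored in the definition of a candidate. So $\tau$ and $\tau'$ are both $0$-candidates in both runs.

In either case $\tau=\tau'$, since each run selects its first candidate.
\end{proof}

\paragraph{Counting.} Fix a sequence $\sigma=(\sigma_1,\dots,\sigma_s)$ of distinct coordinates, and fix the values of all other coordinates. Consider the restrictions whose blame sequence begins with $\sigma$. By Claim~\ref{cl:decode}, the values of $\sigma_1,\dots,\sigma_{j-1}$ determine the term selected in round $j$. If $\sigma_j$ is a height, they determine its value. If $\sigma_j$ is an address, its value is the column of one of the at most $d$ literals of that term.

So the probability of $\sigma$ is at most a product with a factor $1/L$ for each height and a factor $d/M$ for each address. There are $n$ heights and $n(2L-1)$ addresses. Summing over $\sigma$, the first $s$ rounds fail with probability at most
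\[
\Big(\frac nL+n(2L-1)\frac dM\Big)^s\le\Big(\frac14+\frac{8n^2d}{32n^3}\Big)^s\le2^{-s}.\qedhere
\]
\end{proof}

\subsection{Iterating the Gadget}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
Let $n_0=n$. For $j\ge1$, apply the construction above with $n_{j-1}$ blocks, and let $n_j\le256\,n_{j-1}^5$ be its total number of variables. This gives a map $\bits^{n_j}\to\bits^{n_{j-1}}$ that applies $\Last$ to each block, and a random restriction $\rho_j:\bits^{n_{j-1}}\to\bits^{n_j}$. Let $N=n_k$, let $G_k$ be the composition of the $k$ maps, and let $\rho=\rho_k\circ\dots\circ\rho_1$ with the $\rho_j$ independent. Items 1 and 2 are immediate.

We prove item 3 by induction on $k$. The case $k=0$ is trivial. For $k\ge1$, at most $2^{2kd}$ $\Sigma_1$-queries occur within $h$. Put $s=2kd+t+1$. Given $\rho_k$, replace each of these queries by its tree from Lemma~\ref{lem:switch}, cut off after $sd$ queries. Each $\Sigma_1$-tree within $h$ becomes a decision tree of depth at most $sd^2$, so $h$ becomes a $\Sigma_{k-1}$-tree.

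We now make this tree detect the cuts. If $k=1$, it outputs $\bot$ when it reaches a cut. If $k\ge2$, it first asks whether any of the cut-off trees reaches a cut, which is a $\Sigma_1$-query, and outputs $\bot$ if so. The result is a $\Sigma_{k-1}$-tree $h'$ of cost $\poly(d,t)$ that depends only on $\rho_k$. It satisfies $h'(y)\in\{h(\rho_k(y)),\bot\}$ for all $y$. By a union bound, $\Pr_{\rho_k}[h'(y)=\bot]\le2^{-t-1}$ for each fixed $y$. The same bound holds for $y=\rho_{k-1}\circ\dots\circ\rho_1(z)$, which is independent of $\rho_k$.

Finally, apply the induction hypothesis to $h'$ with parameter $t+1$, treating the $\bot$ of $h'$ as an ordinary output. The two probabilities of outputting $\bot$ add up to at most $2^{-t}$.
\end{proof}

\section{Removing the Randomness}

The second ingredient of the main theorem concerns $\TFNP$ alone.

\begin{theorem}\label{thm:derand}
Let $\CC$ be one of the classes in Theorem~\ref{thm:main} and let $R\in\TFNP$. If every problem in $\CC$ has an efficient randomized reduction to $R$, then every problem in $\CC$ has an efficient deterministic reduction to $R$.
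\end{theorem}

We first deduce the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Item (i) implies (ii) by composing reductions, and (ii) trivially implies (iii). Assume (iii), and let $S\in\CC$. By Fact~\ref{fact:cert}, $S\circ G_k\in\CC^{\Sigma_k}$, so it has an efficient randomized $\Sigma_k$-reduction to $R$. By Theorem~\ref{thm:lift}, $S$ has an efficient randomized reduction to $R$. Theorem~\ref{thm:derand} now gives (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zoo}]
Apply Theorem~\ref{thm:main} to the known separations. For Figure~\ref{fig:zoo} it suffices to use $\EOPL\not\subseteq\FP$ \cite{HY20}, $\PPAD\not\subseteq\PLS$ \cite{Mor01}, $\PPA\not\subseteq\PPP$ and $\PPP\not\subseteq\PPADS$ \cite{BCE98}, and $\PLS\not\subseteq\PPP$ and $\SOPL\not\subseteq\PPA$ \cite{GHJ22b}. For the second statement we also use that $\PPAD\subseteq\PPA_p\not\subseteq\PPP$, and that none of $\PLS$, $\PPADS$ and $\PPA_q$, for a prime $q\ne p$, is contained in $\PPA_p$. See \cite[Section 7.2]{GKSZ20} for these separations.
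\end{proof}

In Corollary~\ref{cor:avoid}, an efficient algorithm is a tree of depth $\polylog(n)$ with two kinds of nodes. A node of the first kind asks a $\Sigma_1$-query of cost $\polylog(n)$. A node of the second kind submits an instance of Strong Avoid of quasipolynomial size, whose bits are computed by ordinary decision trees of depth $\polylog(n)$, and branches on the answer. The algorithm is correct at $x$ if every sequence of valid answers leads to a solution. A randomized algorithm is a distribution over such trees that is correct at each $x$ with probability at least $1/\polylog(n)$.

\begin{proof}[Proof of Corollary~\ref{cor:avoid}]
We use two results of Buss and Johnson \cite{BJ12}. First, $\PPADS$ is closed under Turing reductions. Second, it has the complete problem \pb{LeftPigeon}: given $\varphi:[m+1]\to[m]$ and $\psi:[m]\to[m+1]$, find $v$ with $\psi(\varphi(v))\ne v$.

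Given an instance $C$ of Strong Avoid, let $\psi=C$, and let $\varphi(v)$ be the least preimage of $v$, or $1$ if there is none. These maps are computed by $\Sigma_1$-trees, and the solutions are exactly the points outside the range of $C$.

Let \pb{Seq} be the following $\TFNP$ problem. The input contains an instance of \pb{LeftPigeon} for each sequence of fewer than $q=\lceil\log m\rceil$ elements of $[m+1]$. A solution is a sequence $(v_1,\dots,v_q)$ in which each $v_j$ solves the instance indexed by $(v_1,\dots,v_{j-1})$. By Turing closure, $\pb{Seq}\in\PPADS$.

Pad the algorithm so that all its calls have the same quasipolynomial size $m$ and it makes exactly $q$ calls. Given the earlier answers, a $\Sigma_1$-tree can replay the algorithm and compute any bit of the next \pb{LeftPigeon} instance, or the final output. So an efficient randomized algorithm gives an efficient randomized $\Sigma_1$-reduction to \pb{Seq}, and hence to \pb{LeftPigeon}. None of $\PLS$, $\PPP$ and $\PPA_p$ is contained in $\PPADS$, so Theorem~\ref{thm:main} completes the proof.
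\end{proof}

\subsection{Storing Bits at the Ends of Lines}

Let $S\in\TFNP$ have $n$ input bits. The input of the problem $\Line(S)$ consists of $n$ grids. Each grid has a single cell in layer $0$, called its \emph{source}, and $n^2$ cells in each of the layers $1,\dots,n+1$.

The source is never empty, and holds a pointer to a cell in layer $1$. Any other cell may be empty. A nonempty cell in a layer $1\le j\le n$ holds a pointer to layer $j-1$ and a pointer to layer $j+1$. A nonempty cell in layer $n+1$ is called an \emph{end}. It holds a pointer to layer $n$ and a bit, its \emph{label}.

There is an \emph{edge} from a cell to a cell in the next layer if both are nonempty and they point to each other. A \emph{defect} is a nonempty cell in a layer $j\le n$ with no outgoing edge, or a nonempty cell in a layer $j\ge1$ with no incoming edge.

\begin{definition}
The solutions of $\Line(S)$ are:
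\begin{enumerate}
\item[(a)] a defect;
\item[(b)] two distinct ends in the same grid;
\item[(c)] an accepting path of a verifier $V_o$ of $S$, together with, for each variable $z_i$ on the path, an end in grid $i$ whose label is the value of $z_i$ on the path.
\end{enumerate}
\end{definition}

If there is no defect then every grid has an end, and so there is a solution of type (c). Hence $\Line(S)\in\TFNP$. Theorem~\ref{thm:derand} follows by applying the next two propositions to a complete problem $S$.

\begin{proposition}\label{prop:decoy}
Let $S,R\in\TFNP$. If $\Line(S)$ has an efficient randomized reduction to $R$, then $S$ has an efficient deterministic reduction to $R$.
\end{proposition}

\begin{proposition}\label{prop:closure}
Each class $\CC$ in Theorem~\ref{thm:main} has a complete problem $S$ with $\Line(S)\in\CC$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:decoy}]
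Let $(f,g)$ be a pair in the support of the reduction. It is incorrect at $x$ exactly when some $o$ solves $R$ on $f(x)$ while $g_o(x)$ does not solve $\Line(S)$ on $x$. For each $o$, a shallow decision tree checks this condition. So the inputs at which $(f,g)$ is incorrect are described by a DNF $B$, each of whose terms specifies the contents of at most $w=\polylog(n)$ cells.

A \emph{line system} $\lambda$ chooses one cell in each layer of each grid. For $z\in\bits^n$, let $x(\lambda,z)$ be the input in which exactly the chosen cells are nonempty, consecutive chosen cells point to each other, and the end of grid $i$ has label $z_i$. Each cell of $x(\lambda,z)$ depends on at most one bit of $z$. Every solution on $x(\lambda,z)$ is of type (c), and gives a solution of $S$ on $z$. So if, for some pair and some $\lambda$, we have $B(x(\lambda,z))=0$ for all $z$, then we have the required reduction.

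Suppose that there are no such pair and $\lambda$. We define a random input $y$, independent of the pair, such that every pair in the support satisfies
\begin{equation}\label{eq:err}
\Pr_y[B(y)=1]\ge1-3w/n .
\end{equation}
The success probability of the reduction on some input is then at most $3w/n$, which is a contradiction for all large $n$.

\paragraph{The decoys.} Choose a layer $c\in[n]$ uniformly. In each grid choose a uniformly random \emph{head}, consisting of one cell in each of the layers $0,\dots,c$. In each grid also choose $n$ independent uniformly random \emph{tails}, each consisting of one cell in each of the layers $c+1,\dots,n+1$. Give each tail an independent uniformly random label.

A \emph{selection} $\kappa\in[n]^n$ picks one tail in each grid. It determines a line system $\lambda_\kappa$, made of the heads and the selected tails, and a string $z_\kappa$ of labels. The input $y$ is defined as follows.
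\begin{itemize}
\item In the layers before $c$ it agrees with $x(\lambda_\kappa,z_\kappa)$. This part does not depend on $\kappa$.
\item Layer $c$ is empty.
\item In later layers, a cell lying on a tail has the content that it has in $x(\lambda_\kappa,z_\kappa)$ when that tail is selected. If it lies on several tails we use the first one. All other cells are empty.
\end{itemize}

Fix a pair, with error DNF $B$. For each $\lambda$, fix a term $\tau(\lambda)$ of $B$ that is true on $x(\lambda,z)$ for some $z$. Let $I(\lambda)$ be the set of grids whose end in $\lambda$ is mentioned by this term. Then $|I(\lambda)|\le w$, and the term is true on $x(\lambda,z)$ exactly when $z$ takes certain prescribed values on $I(\lambda)$. We say that $\kappa$ \emph{matches} if $z_\kappa$ takes the values prescribed by $\tau(\lambda_\kappa)$.

We say that $\kappa$ is \emph{clean} if $\tau(\lambda_\kappa)$ mentions no cell of layer $c$ and no cell of an unselected tail. If $\kappa$ is clean, then $y$ agrees with $x(\lambda_\kappa,z_\kappa)$ on all cells mentioned by the term. Hence $B(y)=1$ whenever some clean selection matches.

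For fixed $\kappa$, the system $\lambda_\kappa$ is uniform and independent of $c$. Given $\lambda_\kappa$ and $c$, the unselected tails are uniform. Therefore
\begin{equation}\label{eq:clean}
\Pr[\kappa\text{ is not clean}]\le\frac wn+w\cdot\frac n{n^2}=\frac{2w}n .
\end{equation}

\paragraph{The second moment.} Fix everything except the labels. This determines the set of clean selections; let $\gamma$ be its density in $[n]^n$. Write $I_\kappa=I(\lambda_\kappa)$, and define
\[
X_\kappa=2^{|I_\kappa|}\cdot\mathbf{1}[\kappa\text{ matches}],\qquad X=n^{-n}\sum_{\kappa\text{ clean}}X_\kappa .
\]
Then $\mathbb{E}[X]=\gamma$. Two selections $\kappa,\kappa'$ constrain the same label only in grids $i\in I_\kappa$ with $\kappa_i=\kappa'_i$. So
\[
\mathbb{E}[X_\kappa X_{\kappa'}]\le2^{|\{i\in I_\kappa\,:\,\kappa_i=\kappa'_i\}|}.
\]
The average of the right-hand side over all $\kappa'\in[n]^n$ is $(1+1/n)^{|I_\kappa|}\le e^{w/n}$. Hence $\mathbb{E}[X^2]\le\gamma e^{w/n}$, and by Cauchy--Schwarz $\Pr[X>0]\ge\gamma e^{-w/n}\ge\gamma-w/n$. By \eqref{eq:clean} the expectation of $\gamma$ is at least $1-2w/n$. This proves \eqref{eq:err}.
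\end{proof}

\subsection{The Classes Are Closed under Adding Lines}

The \emph{axioms} of a $\TFNP$ problem are the accepting paths $\tau$ of its verifiers. We view them both as terms and as products of factors $z_i$ and $1-z_i$. Polynomial identities below are modulo $z_i^2=z_i$. We use the following characterizations.
\begin{itemize}
\item $S\in\PLS$ if and only if the clauses $\neg\tau$ have a resolution refutation of width $\polylog(n)$ \cite{BKT14,Kam19}.
\item $S\in\PPA_p$ if and only if there is an identity $\sum_\tau q_\tau\tau=1$ of degree $\polylog(n)$ over $\mathbb{F}_p$ \cite{GKRS19,Kam19}.
\item $S\in\PPAD$ if and only if there is such an identity over $\mathbb{Z}$ whose coefficients have quasipolynomial total absolute value. Replacing the right-hand side by $1+J$, where $J$ is a sum of quasipolynomially many terms of width $\polylog(n)$, characterizes $\PPADS$ \cite{GHJ22b}.
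\item $\SOPL=\PLS\cap\PPADS$ and $\EOPL=\PLS\cap\PPAD$ \cite{GHJ22a}.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:closure}]
For $\PLS$, $\PPA_p$, $\PPAD$ and $\PPADS$ we show that $\Line(S)$ is in the class for \emph{every} $S$ in the class. The cases of $\SOPL$ and $\EOPL$ then follow from the last item above. We treat $\PPP$ separately.

\paragraph{Local search.} A narrow resolution refutation is the same thing as a terminating strategy for a prover who queries and forgets variables, remembers only $\polylog(n)$ of them at a time, and finally holds a true axiom. We simulate such a strategy for $S$. To query $z_i$, the prover walks along the edges of grid $i$ from its source, remembering only the current cell and the next. She either finds a defect or reaches an end. In the second case she uses its label as the answer, and remembers the end for as long as the original strategy remembers $z_i$. When the original strategy stops, she holds a solution of type (c). Her memory is larger by a factor $O(\log n)$.

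\paragraph{The counting classes.} Write $A\equiv A'$ if $A-A'$ is a combination of axioms of $\Line(S)$ with polylogarithmic degree and quasipolynomial total coefficient size. Let $E_{i,j}$ be the number of nonempty cells in layer $j$ of grid $i$. It is a sum of polynomially many terms of width $O(\log n)$. Both $E_{i,j}$ and $E_{i,j+1}$ equal the number of edges between these two layers plus a number of defects. So $E_{i,n+1}\equiv E_{i,0}=1$.

Let $Z_i^b$ be the number of ends in grid $i$ with label $b$. Then $Z_i^0+Z_i^1\equiv1$, and $Z_i^0Z_i^1\equiv0$ by the axioms of type (b). It follows that $(Z_i^1)^2\equiv Z_i^1$. We may therefore substitute $Z_i^1$ for $z_i$ and $Z_i^0$ for $1-z_i$ in the identity for $S$, and obtain an identity that holds up to $\equiv$. Each axiom of $S$ becomes a sum of axioms of type (c), and $J$ becomes a sum of terms. The degree grows by a factor $O(\log n)$, and the coefficient size by a quasipolynomial factor. This gives an identity of the same kind for $\Line(S)$.

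\paragraph{The pigeonhole principle.} Let $S$ be the complete problem \pb{Pigeon}: given $\varphi:[m+1]\to[m]\cup\{\bot\}$, find a pigeon mapped to $\bot$ or two pigeons mapped to the same hole. Each value $\varphi(v)$ is written with $b$ bits, so pigeon $v$ owns $b$ grids of $\Line(S)$.

A \emph{state} consists of a pigeon $v$ and, for some $1\le j\le b$, a list of one cell from each of its first $j$ grids, in which every cell but the last lies in layer $n+1$. A state is \emph{valid} if its cells are nonempty, \emph{initial} if its list consists of the first source alone, and \emph{final} if it lists $b$ cells of layer $n+1$. There are $m+1$ initial states, all of them valid.

We build a new instance of \pb{Pigeon}. Its pigeons are the states. Its holes are the non-initial states and the $m$ old holes, so there is one more pigeon than there are holes. The map is as follows.
\begin{itemize}
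\item An invalid state goes to itself.
\item A valid non-final state whose last cell is an end goes to the state obtained by appending the source of the next grid.
\item Any other valid non-final state advances its last cell along the outgoing edge, or goes to $\bot$ if there is none.
\item A valid final state goes to the value in $[m]\cup\{\bot\}$ spelled by its labels.
\end{itemize}
A state mapped to $\bot$ gives a solution of type (a) or (c). Valid states never go to invalid ones, and each cell has at most one incoming edge. So a collision can occur only between two valid final states. It gives a solution of type (b) if they belong to the same pigeon, and of type (c) otherwise.
\end{proof}

\section{Range Avoidance at Higher Levels}

We deduce Theorem~\ref{thm:wilson} from the following property of our restrictions.

\begin{lemma}\label{lem:subcube}
Let $k\ge1$, and let $h$ be a $\Sigma_{k+1}$-tree of cost $\polylog(n)$ on the inputs of $G_k$. For all large $n$ there are a restriction $\rho$ and a subcube of $\bits^n$ of codimension $\polylog(n)$ on which $h\circ\rho$ is constant.
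\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:wilson}]
Suppose that $h$ solves $\pb{Avoid}\circ G_k$, where $z$ is the table of a map $[m]\to[2m]$. The subcube leaves some entry of the table entirely free. Setting this entry to the constant output of $h\circ\rho$ gives a contradiction.

For the second statement, consider the problem of distinguishing $|G_k(x)|\ge2n/3$ from $|G_k(x)|\le n/3$, where $|\cdot|$ is Hamming weight. It is solved by evaluating a random bit of $G_k(x)$. The subcube contains strings of both kinds, so no $h$ solves it.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:subcube}]
By Fact~\ref{fact:cert}, each query of $h$ is an OR of conditions, each of which is an AND of $\Sigma_{k-1}$-trees. For each leaf of $h$, form all conjunctions $\Phi$ that use one such condition from each query answered yes on the path to that leaf. For some integer $e=\polylog(n)$ there are at most $2^e$ conjunctions in all, and each is an AND of at most $2^e$ $\Sigma_{k-1}$-trees of cost $e$.

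It suffices to find $\rho$ such that every satisfiable $\Phi\circ\rho$ is identically $1$ on some subcube of codimension $\polylog(n)$. To see this, choose $z^*$ so that the sequence of answers of $h$ on $\rho(z^*)$ is lexicographically largest, with yes ranked above no. Choose a conjunction $\Phi$ for its leaf that is true on $\rho(z^*)$. On the subcube for $\Phi$, the first answer to change cannot go from yes to no, because $\Phi$ holds. It cannot go from no to yes, by the choice of $z^*$. So $h\circ\rho$ is constant there.

Write $\rho=\rho'\circ\rho_1$, where $\rho'=\rho_k\circ\dots\circ\rho_2$. Let $s=e+2$, let $Z$ be the set of strings in $\bits^n$ of weight at most $s$, and let $t=2e+s\lceil\log_2(n+1)\rceil+2$. Apply Theorem~\ref{thm:sim} to each conjunct of each $\Phi$, at level $k-1$ and with restriction $\rho'$. This gives decision trees of depth $w=\polylog(n)$ that do not depend on $\rho_1$. Let $D_\Phi$ be the DNF whose terms are the paths ending in $0$ or $\bot$ in the trees for $\Phi$. Each of the following events fails with probability at most $1/4$.
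\begin{enumerate}
\item None of these trees outputs $\bot$ on $\rho_1(z)$ for any $z\in Z$.
\item For every $\Phi$ and every $z\in Z$, the tree of Lemma~\ref{lem:switch} for $D_\Phi$ and $\rho_1$ makes at most $tw$ queries on $z$.
\item There are no $\Phi$ and distinct blocks $i_1,\dots,i_s$ such that, for every $j$, the first term of $D_\Phi$ that is true on $\rho_1(\mathbf{1}_{\{i_1,\dots,i_{j-1}\}})$ exists and mentions the free variable of block $i_j$.
\end{enumerate}
The first two are union bounds. For the third, the input $\rho_1(\mathbf{1}_{\{i_1,\dots,i_{j-1}\}})$ does not depend on the addresses of the free variables in blocks $i_j,\dots,i_s$. Revealing these $s$ addresses last and in order, we see that a fixed sequence has probability at most $(w/M)^s$. The total is at most $2^e(nw/M)^s\le1/4$.

Fix $\rho$ satisfying all three events, and suppose that $\Phi(\rho(z^*))=1$. Start with $z=0^n$, and maintain $z\le z^*$. If $D_\Phi(\rho_1(z))=1$, then by event 1 the first true term is a path ending in $0$. This term is false on $\rho_1(z^*)$, because the trees never give a wrong answer. So it mentions the free variable of a block $i$ with $z_i=0$ and $z_i^*=1$. Set $z_i=1$ and repeat.

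By event 3 the process stops in fewer than $s$ steps, at some $z\in Z$ with $D_\Phi(\rho_1(z))=0$. By event 2, $D_\Phi\circ\rho_1$ is $0$ on a subcube of codimension at most $tw$. On this subcube all the trees for $\Phi$ output $1$, so $\Phi\circ\rho=1$.
\end{proof}

\section{Open Problems}

\paragraph{Classes with dense solutions.} Theorem~\ref{thm:lift} applies to all problems, but the deterministic equivalence in Theorem~\ref{thm:main} uses closure under adding lines. Does it hold for every $\TFNP$ class? A test case is \pb{LossyCode}, the retraction weak pigeonhole principle, which is easy for randomized algorithms and is not in $\PLS$. Is $\pb{LossyCode}\circ G_1$ in $\PLS^{\NP}$?

\paragraph{Private coins.} In our randomized reductions, the solver of the target instance may choose its answer knowing the coins of the reduction. Does Theorem~\ref{thm:derand} hold when the coins are hidden from the solver?

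\paragraph{The strength of Strong Avoid.} Corollary~\ref{cor:avoid} uses only that Strong Avoid lies in $\PPADS^{\NP}$. Is it complete for this class under randomized Turing reductions?

\begin{thebibliography}{KKMP21}
\small
\bibitem[ALWZ21]{ALWZ21} R.~Alweiss, S.~Lovett, K.~Wu, and J.~Zhang. Improved bounds for the sunflower lemma. \emph{Annals of Mathematics} 194, 2021.
\bibitem[BCE+98]{BCE98} P.~Beame, S.~Cook, J.~Edmonds, R.~Impagliazzo, and T.~Pitassi. The relative complexity of NP search problems. \emph{J. Comput. Syst. Sci.} 57, 1998.
\bibitem[Bei94]{Bei94} R.~Beigel. Perceptrons, PP, and the polynomial hierarchy. \emph{Computational Complexity} 4, 1994.
\bibitem[BJ12]{BJ12} S.~Buss and A.~Johnson. Propositional proofs and reductions between NP search problems. \emph{Ann. Pure Appl. Logic} 163, 2012.
\bibitem[BK94]{BK94} S.~Buss and J.~Kraj\'\i\v{c}ek. An application of Boolean complexity to separation problems in bounded arithmetic. \emph{Proc. London Math. Soc.} 69, 1994.
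\bibitem[BKT14]{BKT14} S.~Buss, L.~Ko\l{}odziejczyk, and N.~Thapen. Fragments of approximate counting. \emph{J. Symbolic Logic} 79, 2014.
\bibitem[BM04]{BM04} J.~Buresh-Oppenheim and T.~Morioka. Relativized NP search problems and propositional proof systems. \emph{CCC}, 2004.
\bibitem[CHR24]{CHR24} L.~Chen, S.~Hirahara, and H.~Ren. Symmetric exponential time requires near-maximum circuit size. \emph{STOC}, 2024.
\bibitem[CK99]{CK99} M.~Chiari and J.~Kraj\'\i\v{c}ek. Lifting independence results in bounded arithmetic. \emph{Arch. Math. Logic} 38, 1999.
\bibitem[FGG+26]{FGG26} N.~Fleming, M.~G\"o\"os, Z.~Guan, O.~Korten, D.~Mitropolsky, T.~Pitassi, A.~Riazanov, D.~Sokolov, T.~Yang, and W.~Yuan. TFNP in the random oracle model. arXiv:2611.05308, 2026.
\bibitem[FGIM26]{FGIM26} N.~Fleming, A.~G\'al, D.~Imrek, and C.~Marciot. Separations above TFNP from Sherali-Adams lower bounds. arXiv:2602.16810, 2026.
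\bibitem[FIM25]{FIM25} N.~Fleming, D.~Imrek, and C.~Marciot. Provably total functions in the polynomial hierarchy. \emph{CCC}, 2025.
\bibitem[Fri57]{Fri57} R.~Friedberg. A criterion for completeness of degrees of unsolvability. \emph{J. Symbolic Logic} 22, 1957.
\bibitem[GHJ+22a]{GHJ22a} M.~G\"o\"os, A.~Hollender, S.~Jain, G.~Maystre, W.~Pires, R.~Robere, and R.~Tao. Further collapses in TFNP. \emph{CCC}, 2022.
\bibitem[GHJ+22b]{GHJ22b} M.~G\"o\"os, A.~Hollender, S.~Jain, G.~Maystre, W.~Pires, R.~Robere, and R.~Tao. Separations in proof complexity and TFNP. \emph{FOCS}, 2022.
\bibitem[GKRS19]{GKRS19} M.~G\"o\"os, P.~Kamath, R.~Robere, and D.~Sokolov. Adventures in monotone complexity and TFNP. \emph{ITCS}, 2019.
\bibitem[GKSZ20]{GKSZ20} M.~G\"o\"os, P.~Kamath, K.~Sotiraki, and M.~Zampetakis. On the complexity of modulo-$q$ arguments and the Chevalley--Warning theorem. \emph{CCC}, 2020. arXiv:1912.04467.
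\bibitem[GL25]{GL25} S.~Ghentiyala and Z.~Li. Hierarchies within TFNP: building blocks and collapses. arXiv:2507.21550, 2025.
\bibitem[H\aa s86]{Has86} J.~H\aa stad. Almost optimal lower bounds for small depth circuits. \emph{STOC}, 1986.
\bibitem[HY20]{HY20} P.~Hub\'a\v{c}ek and E.~Yogev. Hardness of continuous local search: query complexity and cryptographic lower bounds. \emph{SIAM J. Comput.} 49, 2020.
\bibitem[Kam19]{Kam19} P.~Kamath. \emph{Some Hardness Escalation Results in Computational Complexity Theory}. PhD thesis, MIT, 2019.
\bibitem[Kis26]{Kis26} F.~Kiselev. Randomized separations in black-box TFNP. arXiv:2606.04697, 2026.
\bibitem[KKMP21]{KKMP21} R.~Kleinberg, O.~Korten, D.~Mitropolsky, and C.~Papadimitriou. Total functions in the polynomial hierarchy. \emph{ITCS}, 2021.
\bibitem[KP24]{KP24} O.~Korten and T.~Pitassi. Strong vs.\ weak range avoidance and the linear ordering principle. \emph{FOCS}, 2024.
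\bibitem[Li24]{Li24} Z.~Li. Symmetric exponential time requires near-maximum circuit size: simplified, truly uniform. \emph{STOC}, 2024.
\bibitem[Mor01]{Mor01} T.~Morioka. \emph{Classification of Search Problems and Their Definability in Bounded Arithmetic}. Master's thesis, University of Toronto, 2001.
\bibitem[PT19]{PT19} P.~Pudl\'ak and N.~Thapen. Random resolution refutations. \emph{Computational Complexity} 28, 2019.
\bibitem[Raz95]{Raz95} A.~Razborov. Bounded arithmetic and lower bounds in Boolean complexity. In \emph{Feasible Mathematics II}, 1995.
\bibitem[Wil85]{Wil85} C.~Wilson. Relativized circuit complexity. \emph{J. Comput. Syst. Sci.} 31, 1985.
\bibitem[Yao85]{Yao85} A.~Yao. Separating the polynomial-time hierarchy by oracles. \emph{FOCS}, 1985.
\end{thebibliography}

\end{document}
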